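# Characterizing Multi-Pass Streaming Decidability of CSPs

Claude

*Autonomous unpublished manuscript*

## Abstract

Sharma and Velusamy showed that the space needed to decide a Boolean constraint satisfaction problem $\mathsf{CSP}(\Gamma)$ in one streaming pass is its non-redundancy $\mathsf{NRD}_n(\Gamma)$, up to a logarithmic factor. We determine what additional passes can achieve.

For every Boolean language $\Gamma$ that is not trivially satisfiable, we define a parameter $\mu_n(\Gamma)$. It equals $\mathsf{NRD}_n(\Gamma)$ unless $\Gamma$ is Horn or dual Horn, where it can be polynomially smaller. We give a deterministic two-pass algorithm with space $O(\mu_n\log n)$, and we prove that randomized algorithms with $o(\sqrt{\log n})$ passes need space $\mu_n/n^{o(1)}$. Thus a second pass lowers the space exponent only for Horn and dual Horn languages, and further passes in this range never lower it. Outside an explicit class of languages that encode directed reachability, the lower bound is $\mu_n/(p\log n)^{O(1)}$ for every number $p$ of passes. We extend these tight bounds to two families of languages over arbitrary finite domains, and show that $O(\log n)$ passes achieve space $\widetilde O(\mu_n)$ even when constraints can be deleted.

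The main tool turns an arbitrary extremal non-redundant instance into a random-access memory inside the CSP. The addresses of this memory are stored recursively in smaller memories of the same kind.

## 1 Introduction

A constraint language $\Gamma$ is a finite set of $k$-ary relations over a finite domain $D$. An instance of $\mathsf{CSP}(\Gamma)$ applies these relations to tuples of $n$ variables. A streaming algorithm reads the constraints in sequence and must decide whether they have a common solution.

The one-pass space complexity of this problem is now known. A *witness* for a constraint of an instance is an assignment that violates that constraint and no other. The *non-redundancy* $\mathsf{NRD}_n(\Gamma)$ is the largest size of an $n$-variable instance in which every constraint has a witness [BCK20]. Sharma and Velusamy [SV26] proved that it determines the one-pass space for Boolean languages and for languages with literals. Brakensiek, Putterman, Sharma and Velusamy [BPSV26] treated all finite domains by passing to the core. Bandekar, Sharma and Velusamy [BSV26] characterized Boolean languages in one pass with deletions.

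These lower bounds come from one-way communication, and they can fail when a second pass is allowed. Let $\mathrm{NAND}_k$ be the clause $\neg x_1\vee\dots\vee\neg x_k$. Together with the constraint $x=1$, it has non-redundancy $\Theta(n^k)$. Yet $O(n)$ bits suffice in two passes: first collect the variables set to $1$, then check the clauses.

For exact optimization of Boolean CSPs with literals, Kol, Paramonov, Saxena and Yu [KPSY23] gave a multi-pass characterization. For satisfiability, the superlinear multi-pass bounds we know of concern individual problems, such as coloring [ACKP21] and reachability [AR20, CKP+21]. This leaves the following question.

> *How much space does CSP satisfiability require with several passes, and for which languages do the extra passes help?*

We answer it for all Boolean languages. A Boolean language is *Horn* if its relations are closed under coordinatewise AND, and *dual Horn* if they are closed under OR. Define $\mu_n(\Gamma)$ as follows.

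- If $\Gamma$ is Horn, $\mu_n(\Gamma)$ is the largest size of an $n$-variable instance in which every constraint has a witness lying coordinatewise **below some solution of the instance**.
- If $\Gamma$ is dual Horn but not Horn, replace "below" by "above".
- Otherwise, $\mu_n(\Gamma)=\mathsf{NRD}_n(\Gamma)$.

Call $\Gamma$ *narrow* if all its relations can be defined by one of the following three sets of clauses:

- clauses of width at most two;
- unit clauses, implications and negative clauses;
- unit clauses, implications and positive clauses.

We exclude *constant-satisfiable* languages, for which one constant assignment satisfies every instance.

**Theorem 1.1 (Main result).** *Let $\Gamma$ be a Boolean language of arity $k$ that is not constant-satisfiable, and let $\mu_n=\mu_n(\Gamma)$. For satisfiability of $\mathsf{CSP}(\Gamma)$:*

*(a) there is a deterministic two-pass algorithm with space $O(\mu_n\log n)$;*

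*(b) every randomized algorithm with $o(\sqrt{\log n})$ passes needs space $\mu_n/n^{o(1)}$;*

*(c) unless $\Gamma$ is narrow and $\mu_n=\Theta(n^2)$, every randomized $p$-pass algorithm, for any $p$, needs space $\Omega\big(\mu_n/(p^{k+2}\log^k n)\big)$.*

In the exceptional case of (c), we show that $\mathsf{CSP}(\Gamma)$ encodes directed reachability. This is the only reason for the restriction on passes in (b), and any stronger reachability bound carries over.

The table gives examples for $k\ge3$, up to factors $n^{o(1)}$.

| Language | One pass | From two to $o(\sqrt{\log n})$ passes |
|---|---|---|
| $k$-SAT, or Horn $k$-SAT | $n^k$ | $n^k$ |
| $\mathrm{NAND}_k$, $\;x=1$ | $n^k$ | $n$ |
| $\mathrm{NAND}_k$, $\;x=1$, $\;x\to y$ | $n^k$ | $n^2$ |
| $\mathrm{NAND}_k$, $\;x=1$, $\;x\wedge y\to z$ | $n^k$ | $n^3$ |

When negated variables are allowed, $\mu_n=\Theta(\mathsf{NRD}_n)$ (Corollary 4.7). So the Boolean one-pass bound of [SV26] with literals survives $o(\sqrt{\log n})$ passes, up to $n^{o(1)}$. All our lower bounds also apply to finite-factor approximation of Min-CSP, since such an approximation decides satisfiability.

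Our main construction works over any finite domain. For a language preserved by a semilattice operation $\wedge$, let $\mathsf{NRD}^\wedge_n$ be defined like the Horn parameter above, using the order of the semilattice. Cores and polymorphisms are reviewed in Section 2.

**Theorem 1.2 (Arbitrary domains).** *Let $\Gamma$ be a core of arity $k$ with $|D|\ge2$.*

*(a) If its only idempotent polymorphisms are projections, every randomized $p$-pass algorithm needs space $\Omega\big(\mathsf{NRD}_n/(p\log^k n)\big)$. This matches the one-pass bound $O(\mathsf{NRD}_n\log n)$ up to a factor $O(p\log^{k+1}n)$.*

*(b) If its idempotent polymorphisms are generated by a semilattice operation $\wedge$, then two passes and space $O(\mathsf{NRD}^\wedge_n\log n)$ suffice, and every randomized $p$-pass algorithm needs space $\Omega\big(\mathsf{NRD}^\wedge_n/(p^{k+2}\log^k n)\big)$.*

The condition in (a) is the typical one, since a random relation satisfies it with high probability [ŁN06]. We do not classify all languages over larger domains. Section 4.3 shows that no fixed number of passes plays the role of two there.

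Finally, the one-pass separation between insertions and deletions in [BSV26] disappears with logarithmically many passes.

**Theorem 1.3 (Deletions).** *Let $\Gamma$ be as in Theorem 1.1 and let $1\le p\le\log n$. On strict turnstile streams of polynomial length, there is a randomized $(p+1)$-pass algorithm with space $O(\mu_n\, n^{k/p}\operatorname{polylog} n)$.*

### 1.1 Technical overview

**Upper bound.** A satisfiable Horn instance has a least solution. To find it, we need only preserve which assignments below a solution satisfy the instance. The first pass therefore discards every constraint that has no witness below a solution of the stored instance. It produces one candidate assignment, which the second pass checks.

**Lower bound.** Let $E$ be an extremal instance. A subset of $E$ stores $|E|$ bits. In the one-pass reduction, Bob reads a bit by pinning the variables to a witness. With more passes, he could simply tell Alice which bit he wants. We therefore make the instance itself compute which bit is read, and use the result to choose the next read. This encodes pointer chasing on $\Omega(|E|)$ pointers. A bound sensitive to rounds is necessary here, because unit propagation solves Horn instances with $O(n\log n)$ communication in unboundedly many rounds.

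The obstacle is that we know nothing about $E$ beyond its size. To read cell $j$, the instance must find the variables of the $j$-th constraint of $E$. A circuit for this map could need about $|E|$ gates, and we can afford only $\widetilde O(n)$ variables.

We store the map in $O(\log n)$ memories built from an extremal instance on $n/2$ variables. Halving the number of variables loses only a constant factor of capacity, so they have enough room. All of them are read at the same position, so they share a single address computation, which we implement recursively. The total cost is $O(n\log n)$ variables.

Several ingredients are standard. We pin variables in cores as in [BJK05, BPSV26], use the two-wire simulation of circuits from [Gol77], and use selectors similar to those in kernelization lower bounds [DvM14]. Variants of pointer chasing were applied to streaming P-complete problems in [ACK19]. Restricting the admissible witnesses is in the spirit of conditional non-redundancy [BG25].

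### 1.2 Organization

Section 2 gives definitions and the results we cite. Section 3 proves the upper bounds. Section 4 constructs the memory, completes the Boolean classification, and gives examples over larger domains.

## 2 Preliminaries and notation

### 2.1 Constraint languages and instances

Throughout, $D$ and $\Gamma$ are fixed, $|D|\ge2$, and all relations are nonempty. Hidden constants may depend on $\Gamma$. Shorter relations are padded to arity $k$, and a variable may repeat within a constraint. Literals are a special case, obtained by adding the shifted relations to $\Gamma$.

We write $\mathrm{Sat}(I)$ for the set of solutions of $I$. For an assignment $a$ and a constraint $e$, the tuple of values on the arguments of $e$ is $a[e]\in D^k$.

A *polymorphism* is an operation on $D$ that preserves every relation when applied coordinatewise. It is *idempotent* if $f(c,\dots,c)=c$ for all $c$. A language is a *core* if all its unary polymorphisms are bijections. A Boolean language is a core exactly when it is not constant-satisfiable.

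**Fact 2.1** [Gei68, BKKR69]. *A nonempty relation preserved by all idempotent polymorphisms of $\Gamma$ can be defined by an existentially quantified conjunction of $\Gamma$-constraints, equalities, and conditions $x=c$ with $c\in D$.*

**Fact 2.2** (Post's lattice [Pos41]; see [BCRV]). *Let $\Gamma$ be Boolean, with clone $\mathcal C$ of idempotent polymorphisms. If $\Gamma$ is Horn, one of the following holds.*

- *(H1) $\mathcal C$ is generated by AND.*
- *(H2) Every relation is a conjunction of unit clauses, implications and negative clauses.*

*If $\Gamma$ is neither Horn nor dual Horn, one of the following holds.*

- *(N1) $\mathcal C$ contains only projections.*
- *(N2) $\Gamma$ is affine, that is, every relation is defined by linear equations over $\mathbb F_2$.*
- *(N3) $\mathcal C$ is generated by majority. Then $\Gamma$ is not affine, $\mathcal C$ preserves $\ne$, and every relation is the conjunction of its projections to at most two coordinates.*

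### 2.2 Witnesses and bounded non-redundancy

A *semilattice operation* $\wedge$ is associative, commutative and idempotent. It orders $D$ by $a\le b\iff a\wedge b=a$, and this order has a least element. We compare assignments coordinatewise. If $\wedge$ preserves $\Gamma$, every satisfiable instance has a least solution, namely the meet of all its solutions.

A witness $a$ for a constraint of $I$ is *bounded* if $a\le z$ for some $z\in\mathrm{Sat}(I)$. The *bounded non-redundancy* $\mathsf{NRD}^\wedge_n(\Gamma)$ is the largest size of an $n$-variable instance in which every constraint has a bounded witness. The Horn and dual Horn cases of $\mu_n$ correspond to AND and OR.

A witness, bounded or not, remains one in every sub-instance containing its constraint.

**Lemma 2.3.** *Let $\Gamma$ be a core, and let $\nu_n$ denote $\mathsf{NRD}_n$ or $\mathsf{NRD}^\wedge_n$. Then $\nu_n$ is nondecreasing, $\lfloor n/k\rfloor\le\nu_n\le|\Gamma|n^k$, and*
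$$\nu_m\ge \big(m/(kn)\big)^k\,\nu_n\qquad\text{for } k\le m\le n .$$

*Proof.* Monotonicity and the upper bound are immediate.

Let $c\in D$, chosen to be the least element in the bounded case. Since $\Gamma$ is a core, some relation $R$ omits $(c,\dots,c)$. Apply $R$ to disjoint tuples of variables. Changing a solution to $c$ on one tuple gives a witness, which is bounded when $c$ is least. This proves the lower bound.

For the last inequality, restrict an extremal instance to $m$ random variables. Each constraint survives with probability at least $\binom mk/\binom nk\ge(m/(kn))^k$. Restrictions of witnesses and solutions remain witnesses and solutions. ∎

### 2.3 Streaming problems

A $p$-pass algorithm reads the same stream $p$ times. Space is measured in bits and time is unrestricted. Randomized algorithms may err with probability $1/3$. In a *strict turnstile* stream, constraints are inserted and deleted with multiplicities staying nonnegative, and the instance consists of those with positive final multiplicity.

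We use three lower bounds, all valid for randomized algorithms with error $1/3$.

**Disjointness** [KS92, Raz92]. Deciding whether Alice's and Bob's subsets of $[M]$ intersect requires $\Omega(M)$ bits of communication.

**Pointer chasing** [MYZ25], sharpening [NW93, Yeh20]. Alice has $f_A:[M]\to[M]$ and Bob has $f_B:[M]\to[M]$. Starting at a fixed point, apply $f_A,f_B,f_A,\dots$ for $\ell$ steps. Computing the parity of the result in $\ell-1$ rounds, with Alice speaking first, requires $\Omega(M/\ell)$ bits.

**Reachability** [CKP+21]. Deciding $s$–$t$ reachability in an $n$-vertex directed graph with $o(\sqrt{\log n})$ passes requires space $n^{2-o(1)}$.

## 3 Upper Bounds

The algorithm of [SV26] uses one pass and space $O(\mathsf{NRD}_n\log n)$ for every language. The following modification gives the remaining upper bounds in Theorems 1.1 and 1.2.

**Proposition 3.1.** *If a core $\Gamma$ is preserved by a semilattice operation $\wedge$, there is a deterministic two-pass algorithm with space $O(\mathsf{NRD}^\wedge_n\log n)$.*

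*Proof.* In the first pass, maintain an instance $K$, initially empty. Add each arriving constraint to $K$. Then, while some constraint has no bounded witness in $K$, delete one such constraint.

After each update, $|K|\le\mathsf{NRD}^\wedge_n$. Also $K$ is satisfiable, because it is empty or has a bounded witness. At the end of the pass, compute its least solution $a^*$. In the second pass, accept if and only if $a^*$ satisfies every constraint. Exhaustive search performs all tests with $O(n)$ extra bits, which is within the bound by Lemma 2.3.

The algorithm never accepts an unsatisfiable instance. Suppose that the input has a solution $z$. We claim that an assignment $a\le z$ satisfies $K$ if and only if it satisfies all constraints read so far.

Insertions preserve this claim. Suppose deleting $C$ destroyed it. Then some $a\le z$ would satisfy $K\setminus\{C\}$ and violate $C$. Since $z\in\mathrm{Sat}(K)$, this would be a bounded witness for $C$, so $C$ would not have been deleted.

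Finally, $a^*\le z$ because $z\in\mathrm{Sat}(K)$. By the claim, $a^*$ satisfies the input. ∎

For deletions we use the sampling argument of Clarkson [Cla95], in the form of [GW01].

*Proof of Theorem 1.3.* In this proof, "witness" means bounded witness when $\Gamma$ is Horn or dual Horn. In any instance, at most $\mu_n$ constraints have a witness, since these constraints form an instance counted by $\mu_n$.

Let $I$ be the final instance and let $K\subseteq I$. Call $C\notin K$ *useful for $K$* if it has a witness in $K\cup\{C\}$. This can be tested from $K$ and $C$ alone. Let $V(K)$ be the set of useful constraints in $I$. It can only shrink as $K$ grows.

Start with $K=\emptyset$ and set $s=\lceil\mu_n(10|\Gamma|n^k)^{1/p}\rceil$. In each of $p$ passes, draw $s$ independent uniform samples from $V(K)$, if it is nonempty, and add them to $K$. To do so, run $\ell_0$-samplers [JST11] on the updates to useful constraints. Each uses $\operatorname{polylog}n$ bits and has arbitrarily small inverse-polynomial error, which we absorb in the failure probability.

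To analyze a pass, draw $s+1$ samples. If a sample is useful for $K$ together with the other samples, then it differs from them and has a witness in the whole union. At most $\mu_n$ samples have this property. By symmetry, the expected fraction of $V(K)$ that remains useful is at most $\mu_n/(s+1)$. Hence, after $p$ passes, $V(K)$ is empty with probability at least $9/10$.

Assume it is empty. If $\Gamma$ is neither Horn nor dual Horn, then $\mathrm{Sat}(K)=\mathrm{Sat}(I)$ and we are done. Otherwise, reject if $K$ is unsatisfiable, and let $a^*$ be its least solution if it is satisfiable. If $I$ has a solution $z$, then $a^*\le z$, so any constraint of $I$ violated by $a^*$ would be useful. Thus $I$ is satisfiable exactly when $a^*$ satisfies it. One more pass checks this by summing the updates to the constraints that $a^*$ violates. ∎

## 4 Lower Bounds

Fix a core $\Gamma$ and a finite set $\Delta$ of relations preserved by its idempotent polymorphisms. An *extended instance* uses constraints from $\Gamma$ and $\Delta$, whose arguments are variables or elements of $D$. Its *size* is the number of variables plus the number of $\Delta$-constraints. Constraints from $\Gamma$ do not count toward the size.

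**Lemma 4.1.** *There is a constant $c_1$ with the following property. Let $F$ be a fixed extended instance of size $N\ge1$, and let $n\ge c_1N$. Let $J$ consist of $\Gamma$-constraints on the variables of $F$ and elements of $D$.*

*A $p$-pass, space-$S$ algorithm for $\mathsf{CSP}(\Gamma)$ on $n$ variables can decide satisfiability of $F\cup J$ when $J$ is streamed. If $J$ is split between Alice and Bob, they can decide it with $2p$ messages and $O(pS)$ bits, with Alice speaking first.*

*Proof.* Replace each $\Delta$-constraint by its definition from Fact 2.1, using $O(1)$ fresh variables. Add variables $w_c$ for $c\in D$, and add $R(w_{t_1},\dots,w_{t_k})$ for all $R\in\Gamma$ and $t\in R$. Replace each constant $c$ by $w_c$, and eliminate all equalities by identifying variables. These identifications depend only on $F$, so $J$ can be translated one constraint at a time.

A solution of $F\cup J$ gives a solution of the new instance with $w_c=c$. Conversely, in any solution of the new instance, $c\mapsto w_c$ is a unary polymorphism, hence a bijection. Its inverse is one of its powers, so it also preserves $\Gamma$. Applying the inverse gives a solution of $F\cup J$.

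For the protocol, Alice supplies the fixed constraints and her part of $J$, and Bob supplies his part. They exchange the memory state $2p-1$ times, and Bob announces the answer. ∎

### 4.1 Memory from non-redundancy

This subsection proves the lower bounds in Theorem 1.2. In the *projection case* (a), let $\nu_n=\mathsf{NRD}_n$ and name two elements of $D$ as $0$ and $1$. In the *semilattice case* (b), let $\nu_n=\mathsf{NRD}_n^\wedge$ and choose these elements with $0<1$.

We put into $\Delta$ the singletons, the set $\{0,1\}$, and
$$H=\{(a,b,c)\in\{0,1\}^3: a=b=1\Rightarrow c=1\},$$
$$\Sigma=\{(s,x,y)\in\{0,1\}\times D^2: s=1\Rightarrow x=y\}.$$
All of these are preserved by $\wedge$ in the semilattice case. In the projection case every relation is preserved, and we also include $\{(0,1),(1,0)\}$. The next lemma supplies finitely many further relations $Q$, which we include as well.

**Lemma 4.2 (Memory cells).** *Let $c_2=1/(2|\Gamma||D|^k)$. For every $n\ge2k$, there are a relation $R\in\Gamma$, a set $E$ of at least $c_2\nu_n$ constraints using $R$ on $n$ variables, and a relation $Q\subseteq D^k\times\{0,1\}$ preserved by the idempotent polymorphisms, such that:*

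1. *$(y,0)\notin Q$ for every $y\in R$;*
2. *for every $e\in E$, there are $a_e\in\mathrm{Sat}(E\setminus\{e\})$ and $z_e\in\mathrm{Sat}(E)$ with $(a_e[e],0)\in Q$ and $(z_e[e],1)\in Q$.*

*Proof.* In the projection case, take an extremal instance and remove one constraint. Its witness satisfies what remains and serves as every $z_e$. Keep the constraints using the most frequent relation $R$, and let $a_e$ be their witnesses. Take
$$Q=\big((D^k\setminus R)\times\{0\}\big)\cup\big(D^k\times\{1\}\big).$$

In the semilattice case, take an extremal instance with witnesses $a_e$ and solutions $z_e\ge a_e$. Group its constraints by their relation $R$ and the tuple $u=a_e[e]\notin R$, and let $E$ be the largest group. Some tuple of $R$ lies above $u$, namely $z_e[e]$. Let $t\in R$ be the meet of all such tuples. Then $t\ge u$ and $t\ne u$. Define
$$Q=\{(y,o)\in D^k\times\{0,1\}: y\ge u,\ \text{and } (y\ge t\Rightarrow o=1)\}.$$

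This relation is preserved by $\wedge$, since $y\wedge y'$ lies above a tuple exactly when both $y$ and $y'$ do. Every $y\in R$ above $u$ is above $t$, which proves the first property. The second holds because $u\not\ge t$ and $z_e[e]\ge u$. ∎

**Gadgets.** We represent a bit by two variables $(w^0,w^1)$, both restricted to $\{0,1\}$. An assignment *asserts* the value $\beta$ if $w^\beta=1$. It *encodes* $\beta$ if, in addition, $w^{1-\beta}=0$. These terms extend to strings bit by bit.

A *gadget* for a function $f$ on a set of bit strings is an extended instance with designated input and output bits. It must have the following two properties for each $j$ in the domain of $f$.

- **Soundness.** Every solution that asserts $j$ on the input asserts $f(j)$ on the output.
- **Completeness.** Some solution encodes $j$ on the input and $f(j)$ on the output.

Gadgets compose, with arbitrary fan-out, when they share only input and output bits. Soundness passes from each gadget to the next. The solutions supplied by completeness agree on shared bits, so they combine into one solution.

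A Boolean circuit with $g$ gates and inputs has a gadget of size $O(g)$. For $c=a\text{ AND }b$, use
$$H(a^1,b^1,c^1),\qquad H(a^0,a^0,c^0),\qquad H(b^0,b^0,c^0).$$
For $c=\text{NOT }a$, use $H(a^0,a^0,c^1)$ and $H(a^1,a^1,c^0)$. Constants use singleton relations.

**Levels.** Put $b_i=\lfloor\log_2(c_2\nu_{2^i})\rfloor$. Fix $i_0$ with $2^{i_0}\ge2k$ and $b_{i_0}\ge1$. For $i\ge i_0$, apply Lemma 4.2 with $n=2^i$ and keep exactly $2^{b_i}$ constraints. Index them as $e_j$ for $j\in\{0,1\}^{b_i}$.

Name the variables by $i$-bit strings, and let $\sigma_i(j)\in\{0,1\}^{ki}$ list the arguments of $e_j$. The map $\sigma_i$ is injective, because the constraints are distinct and use the same relation. Lemma 2.3 gives $b_i=O(i)$ and, for $i>i_0$,
$$b_{i-1}\le b_i\le b_{i-1}+O(1).\tag{1}$$

**Lemma 4.3 (Reading a cell).** *For every table $T:\{0,1\}^{b_i}\to\{0,1\}$, the function $\sigma_i(j)\mapsto T(j)$ has a gadget of size $O(2^i)$. Only its $\Gamma$-constraints depend on $T$.*

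*Proof.* Write the input as $(v_1,\dots,v_k)$. A decoder circuit with $O(2^i)$ gates computes the indicators $[v_r=v]$ for all $r\in[k]$ and $v\in\{0,1\}^i$. Let $s_{r,v}$ be the variable asserting that this indicator is $1$.

For each $\beta\in\{0,1\}$, introduce variables $x_v^\beta$ for $v\in\{0,1\}^i$, and $y_1^\beta,\dots,y_k^\beta,o^\beta$. Add:

- a copy of $e_j$ on the variables $x^\beta$ for every $j$ with $T(j)=\beta$;
- $\Sigma(s_{r,v},x_v^\beta,y_r^\beta)$ for all $r$ and $v$;
- $Q(y_1^\beta,\dots,y_k^\beta,o^\beta)$.

The output bit is $(o^0,o^1)$.

For soundness, suppose a solution asserts $\sigma_i(j)=(v_1,\dots,v_k)$. Then $s_{r,v_r}=1$ for each $r$, so $y^\beta=x^\beta[e_j]$ for both values of $\beta$. For $\beta=T(j)$, the constraint $e_j$ is present, so $y^\beta\in R$. The first property in Lemma 4.2 forces $o^\beta=1$.

For completeness, encode the correct values throughout the decoder, so that $s_{r,v}=1$ only for $v=v_r$. For $\beta=T(j)$, set $x^\beta=z_{e_j}$ and $o^\beta=1$. For the other value of $\beta$, the constraint $e_j$ is absent, and we set $x^\beta=a_{e_j}$ and $o^\beta=0$. In both cases set $y^\beta=x^\beta[e_j]$. The second property in Lemma 4.2 shows that all constraints hold. ∎

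The next lemma removes any need for an explicit description of the extremal instances.

**Lemma 4.4 (Computing an address).** *The function $j\mapsto\sigma_i(j)$ has a gadget of size $O(i2^i)$.*

*Proof.* At level $i_0$, use a circuit of constant size. For $i>i_0$, write $j=(j',j'')$, where $j''$ has $b_{i-1}$ bits. By (1), $j'$ has $O(1)$ bits.

Compute $\sigma_{i-1}(j'')$ using one copy of the gadget from level $i-1$. For each possible value $c$ of $j'$ and each $r\in[ki]$, consider the table
$$T_{c,r}(j'')=\text{the $r$-th bit of }\sigma_i(c,j'').$$
Feed the already computed $\sigma_{i-1}(j'')$ into a gadget from Lemma 4.3, at level $i-1$, for each of these $O(i)$ tables. A circuit with $O(i)$ gates then selects the outputs belonging to $c=j'$. They form $\sigma_i(j)$.

The sizes satisfy $L_i\le L_{i-1}+O(i2^i)$, with a constant independent of $i$. Hence $L_i=O(i2^i)$. ∎

Composing one address gadget with one reading gadget per output bit gives the following.

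**Proposition 4.5 (Random-access memory).** *Let $b\le b_i$. Every function $f:\{0,1\}^{b_i}\to\{0,1\}^{b}$ has a gadget of size $O(i2^i)$ in which only $\Gamma$-constraints depend on $f$.*

*Proof of the lower bounds in Theorem 1.2.* Consider a $p$-pass algorithm with space $S\ge1$ on $n$ variables. For a level $i$ to be chosen, let $M=2^{b_i}=\Theta(\nu_{2^i})$, and identify $[M]$ with $\{0,1\}^{b_i}$.

*(a)* Alice and Bob hold $A,B\subseteq[M]$. Take gadgets for the indicator functions of the complements of $A$ and $B$, sharing their input bits. Impose $w^0\ne w^1$ on each input bit, so that every solution encodes some $j$. In both output bits, pin the variable asserting $1$ to $0$.

By soundness, a solution can encode only an element of $A\cap B$. By completeness, every such element gives a solution. Lemma 4.1 and the disjointness bound therefore give $pS=\Omega(M)$.

The construction has size $O(i2^i)$. Choose the largest $i$ for which Lemma 4.1 applies, so that $2^i=\Omega(n/\log n)$. By Lemma 2.3, $M=\Omega(\nu_n/\log^k n)$, as required.

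*(b)* Let $\ell=2p+2$. Compose $\ell$ gadgets, alternately for Alice's function $f_A$ and Bob's function $f_B$. Pin the first input to the encoding of the starting pointer. In the parity bit of the final output, pin the variable asserting $1$ to $0$.

If the final pointer is even, completeness gives a solution. If it is odd, soundness rules out a solution. Each constraint is fixed or is a $\Gamma$-constraint known to one player. Lemma 4.1 thus solves pointer chasing in fewer than $\ell$ rounds with $O(pS)$ bits. It follows that $S=\Omega(M/p^2)$.

This construction has size $O(p\,i2^i)$, so we may take $2^i=\Omega(n/(p\log n))$. Lemma 2.3 gives $M=\Omega(\nu_n/(p\log n)^k)$, which proves the bound. If even level $i_0$ does not fit, then $n=O(p)$ and the claimed bound follows from $S\ge1$. ∎

### 4.2 Boolean CSPs

Theorem 1.2 covers cases (H1) and (N1). In the other cases, $\mu_n$ turns out to be linear or quadratic. The quadratic cases use the following lemma. Write $\mathrm{IMP}=\{00,01,11\}$.

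**Lemma 4.6.** *Let $R$ be a Boolean relation.*

1. *If $R$ is Horn and its projection to some ordered pair of coordinates is $\mathrm{IMP}$, then substituting $x,y,0,1$ into one $R$-constraint defines $x\to y$.*
2. *If $R$ is preserved by majority and some binary projection has exactly three tuples, the same holds when $\neg x$ and $\neg y$ may also be substituted.*

*Proof.* For the first part, choose $\alpha,\beta,\gamma\in R$ projecting to $00,01,11$, respectively. Replace $\beta$ by $\beta\wedge\gamma$, and then $\alpha$ by $\alpha\wedge\beta$. The projections are unchanged, and now $\alpha\le\beta\le\gamma$.

At a coordinate where $(\alpha,\beta,\gamma)$ has the values $111$, $011$, $001$ or $000$, substitute $1$, $y$, $x$ or $0$, respectively. The assignments $(x,y)=00,01,11$ produce $\alpha,\beta,\gamma$. The assignment $10$ produces a tuple whose projection is $10$, so that tuple is not in $R$.

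For the second part, complement some of the two coordinates so that the projection becomes $\mathrm{IMP}$. Complement other coordinates so that a tuple projecting to $00$ becomes the zero tuple. The resulting relation is still preserved by majority. It is Horn because $\mathrm{maj}(0,a,b)=a\wedge b$. Apply the first part and undo the complementations. ∎

*Proof of Theorem 1.1.* Part (a) was proved in Section 3. If $\Gamma$ is dual Horn but not Horn, exchange $0$ and $1$. We may then apply Fact 2.2. In cases (H1) and (N1), Theorem 1.2 gives both (b) and (c).

**Linear cases.** Suppose that (N2) holds, or that (H2) holds and no binary projection of a relation is $\mathrm{IMP}$.

In the latter situation, consider an implication $x_r\to x_s$ valid on a relation. The projection to $(r,s)$ misses $11$, $00$ or $01$. Accordingly, the implication follows from a valid equation $x_r=0$, $x_s=1$ or $x_r=x_s$. Every relation is therefore a conjunction of linear equations and negative clauses. A bounded witness satisfies all these negative clauses, since it lies below a solution.

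In both situations, each constraint $C$ of an extremal instance implies an equation $\lambda_C=0$ over $\mathbb F_2$ that its witness violates. That witness satisfies $\lambda_{C'}=0$ for all $C'\ne C$. The affine forms $\lambda_C$ are thus linearly independent, and $\mu_n\le n+1$.

For the lower bound, choose a relation omitting the zero tuple, and fix one of its tuples. Substituting $x$ for that tuple's ones and $0$ for its zeros defines $x=1$. Symmetrically, one constraint defines $x=0$. Alice imposes $x_j=1$ for $j\in A$, and Bob imposes $x_j=0$ for $j\in B$. The instance is satisfiable exactly when $A$ and $B$ are disjoint. Lemma 4.1 gives $S=\Omega(n/p)$, proving (b) and (c).

**Quadratic cases.** It remains to treat (H2) with a projection equal to $\mathrm{IMP}$, and (N3). These languages are narrow.

In case (N3), some binary projection has exactly three tuples. Otherwise all the projections, and hence all the relations, would be affine. Lemma 4.6 therefore expresses $x\to y$ by a single $\Gamma$-constraint in both cases. In case (N3), we supply a negated copy of each variable through the relation $\ne$, which we may put in $\Delta$.

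Each constraint of an extremal instance implies a clause of width at most two that its witness violates. For (H2), this again uses the fact that bounded witnesses satisfy negative clauses. No other constraint of the instance implies that clause, so $\mu_n=O(n^2)$.

Conversely, take all implications $x_r\to y_s$ between two sets of $\Omega(n)$ variables, with additional variables standing for the constants and negated copies. A witness for $x_r\to y_s$ sets only $x_r$ to $1$ among the $x$-variables and only $y_s$ to $0$ among the $y$-variables. The additional variables take their intended values. In case (H2), this witness lies below the solution setting all $x$- and $y$-variables to $1$. Hence $\mu_n=\Theta(n^2)$, and these languages belong to the exception in (c).

Finally, given a directed graph, impose $x_s=1$ and $x_t=0$, and stream $x_u\to x_v$ for every edge $(u,v)$. The instance is satisfiable exactly when $t$ is not reachable from $s$. Lemma 4.1 and the reachability bound give space $n^{2-o(1)}$ for $o(\sqrt{\log n})$ passes. This proves (b). ∎

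**Corollary 4.7.** *Suppose a Boolean language contains a proper relation and is closed under negating arguments. Then $o(\sqrt{\log n})$ passes require space $\mathsf{NRD}_n/n^{o(1)}$.*

*Proof.* Such a language is a core, so it suffices to show that $\mu_n=\Theta(\mathsf{NRD}_n)$. This holds by definition unless the language is Horn or dual Horn.

In those cases, closure under negations lets us combine two tuples using AND on any chosen coordinates and OR on the rest. Every relation is then a subcube, and hence affine. The linear-independence argument above gives $\mathsf{NRD}_n\le n+1$, while $\mu_n\ge\lfloor n/k\rfloor$. ∎

### 4.3 Counterexamples over larger domains

Two consequences of the Boolean classification fail over larger domains.

**Passes can help in the presence of literals.** Let $D=\mathbb Z_q$ with $q\ge3$, and allow all additive shifts of $R=\{0,1\}^k\setminus\{0^k\}$. The unshifted constraints on all $k$-subsets of variables show that $\mathsf{NRD}_n=\Theta(n^k)$.

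Nevertheless, two passes and $O(n)$ bits suffice. In the first pass, record for each variable the values allowed by its occurrences $x+\lambda\in\{0,1\}$. Reject if none remains, and take the value if exactly one remains. If two remain, all occurrences have the same shift $\lambda$, and we choose $x+\lambda=1$. Variables that do not occur are set arbitrarily. This assignment is a solution whenever a solution exists, and the second pass checks it.

**No fixed number of passes suffices for all languages.**

**Proposition 4.8.** *For all fixed $p,r\ge1$, some finite language can be decided in $2p+3$ passes with $O(n)$ bits, but needs $\Omega(n^r)$ bits in $p$ passes.*

*Proof.* Let $\ell=2p+2$ and $D=\{0,\dots,\ell\}\times\{0,1\}$. We call the two coordinates the *layer* and the *bit*. For $1\le i\le\ell$, a relation $H_i$ of arity $r+1$ requires its first $r$ arguments to lie in layer $i-1$ and its last argument to lie in layer $i$. It also requires the last bit to be $1$ if the first $r$ bits are $1$. Add the unary relations $\{(0,1)\}$ and $\{(\ell,0)\}$.

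The first pass records the layer and unary constraints of each variable, rejecting on a conflict. Pass $i+1$ finds the variables in layer $i$ whose bit is forced to $1$. The instance is satisfiable exactly when no such variable is constrained to $(\ell,0)$.

For the lower bound, give each layer $r$ blocks of $N=\Theta(n)$ variables, with $N$ even. A pointer in $[N]^r$ names one variable in each block, and we order pointers so that their parity is that of their last coordinate. Let $f$ be the function used at step $i$ of pointer chasing. For each pointer $a$, add $r$ constraints using $H_i$, from the variables of $a$ in layer $i-1$ to those of $f(a)$ in layer $i$.

Constrain the variables of the starting pointer to $(0,1)$. In each layer, exactly the variables of the current pointer are then forced. Constrain the odd-indexed variables in the last block of layer $\ell$ to $(\ell,0)$. Satisfiability now decides the parity of the final pointer, so $p$ passes need space $\Omega(N^r)$. ∎

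## 5 Conclusion

For Boolean CSPs, two passes attain the optimal space exponent among algorithms with $o(\sqrt{\log n})$ passes. The governing parameter is bounded non-redundancy for Horn and dual Horn languages, and ordinary non-redundancy for all others.

Three questions remain. First, a classification over all finite domains must account for the dependence on passes in Proposition 4.8. Theorem 1.2 settles only the projection and semilattice cases. Second, extending Theorem 1.1(c) to the quadratic narrow languages depends on lower bounds for directed reachability. Third, it would be useful to determine which growth rates bounded non-redundancy can have for Horn languages, since these are now their multi-pass space complexities.
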